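\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\bigO}{{\mathcal O}}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\fluct}{\operatorname{fluct}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\He}{\operatorname{He}}
\allowdisplaybreaks

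\begin{document}

\title[Heine fluctuations by the min-max principle]{Heine fluctuations of Coulomb systems by the min-max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar Coulomb gas at $\beta=2$ in a potential with a spectral outpost or a ring-shaped spectral gap. Ameur and Cronvall showed that the number of particles which cross the gap is governed by Heine distributions, and that a smooth linear statistic for a disconnected droplet splits into a Gaussian part and an independent discrete part.

We give a short, self-contained proof of these results which uses no asymptotics for orthogonal polynomials and no pointwise asymptotics for the correlation kernel. The Heine distribution comes from the min-max principle for two quadratic forms. The Gaussian part comes from Ward's identity, whose error terms are controlled by Pythagoras' theorem and a self-improving inequality.

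The proof also shows that, for a spectral gap, the compatibility conditions of Ameur and Cronvall can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When the droplet of a Coulomb gas is disconnected, particles can be displaced from one component to another, and linear statistics need not be asymptotically Gaussian. In the plane, this effect was analyzed for radially symmetric potentials by Ameur, Charlier and Cronvall \cite{ACC1,ACC2}. Ameur and Cronvall \cite{AC} then found that the resulting laws persist in two classes of potentials without symmetry, those with a ``spectral outpost'' and those with a ``spectral gap''.

The proof in \cite{AC} rests on two substantial pieces of analysis. One is an asymptotic formula for orthogonal polynomials, obtained with the foliation flow of Hedenmalm and Wennman \cite{HW}. The other is the limit Ward identity of \cite{AHM,ACC1}, which depends on estimates for the correlation kernel. In this note we prove the fluctuation theorems of \cite{AC} without appealing to either. We begin by describing the setting.

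\subsection{Coulomb gas ensembles}\label{cge}
Write $dA=dxdy/\pi$ and $\Delta=\d\dbar$. Let $Q:\C\to\R\cup\{+\infty\}$ be lower semicontinuous and finite on a set of positive capacity, with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. The Coulomb gas $\{z_j\}_1^n$ has the law
\begin{equation}\label{gibbs}
\frac1{Z_n}\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^n e^{-nQ(z_i)}\,dA(z_i).
\end{equation}
Let $\sigma$ be the equilibrium measure, $S=\supp\sigma$ the droplet and $\check Q$ the obstacle function. We recall from \cite{ST} that
$$\check Q(z)=2\int\log|z-w|\,d\sigma(w)+\text{const.},\qquad U:=Q-\check Q\ge0,\qquad S\subset S^*:=\{U=0\}.$$
Throughout, $Q$ is smooth near $S^*$ and $\Delta Q>0$ on $\d S^*$. Then $d\sigma=\Delta Q\cdot\1_S\,dA$ and $\check Q\in C^1(\C)$.

\subsubsection*{General notation} The bounded and unbounded components of $\hat\C\setminus\Gamma$, for a Jordan curve $\Gamma$, are $\Int\Gamma$ and $\Ext\Gamma$. Smooth means $C^\infty$, and $C_b^\infty$ is the space of smooth bounded functions $\C\to\R$.

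\subsection{Linear statistics} For $f\in C_b^\infty$ put
$$\trace_nf=\sum_{j=1}^nf(z_j),\qquad \fluct_nf=\trace_nf-n\sigma(f),\qquad F_{n,f}(s)=\log\E_ne^{s\fluct_nf}.$$
Likewise $F_X(s)=\log\E e^{sX}$ for a random variable $X$.

Given $\theta>0$ and $0<q<1$, the Heine distribution $\He(\theta,q)$ gives the integer $j\ge0$ a probability proportional to $\theta^jq^{j(j-1)/2}/\prod_{i=1}^j(1-q^i)$. By Euler's identity these weights sum to $\prod_{i\ge0}(1+\theta q^i)$. Hence, for $X\sim\He(\theta,q)$,
\begin{equation}\label{heine}
F_X(s)=\sum_{i=0}^\infty\ell_s(\theta q^i),\qquad\text{where}\quad \ell_s(\mu):=\log\frac{1+e^s\mu}{1+\mu}.
\end{equation}

\subsection{Classes of outpost potentials and spectral gap potentials}\label{classes}
In both classes from \cite{AC}, the set $S^*$ has two components, separated by a ring domain $G$. The inner and outer boundaries $C_1,C_2$ of $G$ are regular real-analytic Jordan curves, and $S$ contains all points of $\Int C_1$ close to $C_1$. Let $\tau$ be the $\sigma$-mass of the inner component.

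For an \emph{outpost potential}, the components are $S$ and $C_2$, so $\tau=1$, and $Q$ is real-analytic near $C_1$.

For a \emph{spectral gap potential}, $S=S^*$, $0<\tau<1$, the inner component is the droplet of $Q/\tau$, and $Q$ is real-analytic near $C_1\cup C_2$. The droplet is bounded by finitely many disjoint smooth Jordan curves, and the components of $\hat\C\setminus S$ other than $G$ are simply connected.

Both classes are subject to two compatibility conditions. Let $\phi$ map $\Ext C_1$ conformally onto $\{|w|>1\}\cup\{\infty\}$ with $\phi(\infty)=\infty$, $\phi'(\infty)>0$. Let $r_k$ be the capacity of $C_k$, and put $\rho=r_1/r_2$. The solution of the Dirichlet problem in $G$ with boundary values $\frac12\log\Delta Q$ can be written as
\begin{equation}\label{diric}
\re h_1+c\varpi,
\end{equation}
where $h_1$ is holomorphic in $G$, $c\in\R$, and $\varpi$ is the harmonic measure of $C_2$ in $G$. The conditions are:
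\begin{itemize}
\item[(L)] $C_2$ is the level curve $\{|\phi|=1/\rho\}$;
\item[(C)] $h_1$ continues to a bounded holomorphic function on $\Ext C_1$.
\end{itemize}

We fix $\omega\in C_b^\infty$ which equals $0$ near the inner component of $S^*$ and $1$ near the outer one. We also fix an arbitrary constant $M\ge1$.

\subsection{Number of particles beyond the gap} Set
$$x_n=n\tau-\lfloor n\tau\rfloor,\qquad q=\rho^2,\qquad\theta_n^+=e^{-c}\rho^{1+2x_n},\qquad\theta_n^-=e^{c}\rho^{1-2x_n}.$$
The next two results are \cite[Theorems 1.2 and 1.3]{AC}, with a slightly smaller error term.

\begin{thm}\label{outpost}
Let $Q$ be an outpost potential and $X\sim\He(\rho e^{-c},\rho^2)$. Then, uniformly for $|s|\le M\log n$,
$$F_{n,\omega}(s)=F_X(s)+\bigO\Bigl(\frac{\log^2n}{\sqrt n}\Bigr).$$
In particular, $\trace_n\omega$ converges in distribution to $X$.
\end{thm}

\begin{thm}\label{gap}
Let $Q$ be a spectral gap potential and let $X_n^\pm\sim\He(\theta_n^\pm,q)$. Then, uniformly for $|s|\le M\log n$,
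$$F_{n,\omega}(s)=sx_n+F_{X_n^+}(s)+F_{-X_n^-}(s)+\bigO\Bigl(\frac{\log^2n}{\sqrt n}\Bigr).$$
\end{thm}

\begin{rem}
The deterministic shift $x_n$, here and in Theorem \ref{main}, is missing from the arXiv version of \cite{AC}. It has to be present, because $\fluct_n\omega\in x_n+\Z$ with probability tending to one. The formulas printed there are the ones obtained by centering $\trace_n\omega$ at $n-\lfloor n\tau\rfloor$ instead of $n(1-\tau)$.
\end{rem}

\subsection{Smooth linear statistics}\label{smooth}
Let $Q$ be a spectral gap potential. As in \cite{AC}, we take a smooth compactly supported function $L$ equal to $\log\Delta Q$ near $S$. This presupposes that $\Delta Q>0$ on $S$.

Let $\calG$ be the class of functions $f=f_0+\re g$, where $f_0\in C_b^\infty$ vanishes on $\d S$, and $g:\C\to\C$ is smooth, bounded, and holomorphic off $S$. Every function in $C_b^\infty$ is the sum of an element of $\calG$ and a multiple of $\omega$; see Lemma \ref{decomp}.

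Denote by $f^S$ the continuous function which equals $f$ on $S$ and is bounded and harmonic off $S$, and put
\begin{equation}\label{ev}
e_f=\frac12\int_S\Delta f\,dA+\frac12\int_\C f^S\Delta L\,dA,\qquad v_f=\frac14\int_\C|\nabla f^S|^2\,dA.
\end{equation}
Green's formula turns $e_f$ into the expression stated in \cite{AC},
$$e_f=\frac12\int_Sf\Delta L\,dA+\frac1{8\pi}\oint_{\d S}\bigl(\d_\nn f-f\,\d_\nn(L-L^S)\bigr)\,ds,$$
where the normal $\nn$ points out of $S$ and derivatives are taken from outside.

The main result is \cite[Theorem 1.6]{AC}; the case $\lambda=0$ is \cite[Theorem 1.5]{AC}.

\begin{thm}\label{main}
Let $Q$ be a spectral gap potential and $f=f_1+\lambda\omega$ with $f_1\in\calG$, $\lambda\in\R$. Then, uniformly for $|t|\le M\log n$,
$$F_{n,f}(t)=\lambda tx_n+F_{\lambda X_n^+}(t)+F_{-\lambda X_n^-}(t)+te_{f_1}+\frac{t^2}2v_{f_1}+\bigO(n^{-1/12}\log^7n).$$
\end{thm}

\subsection{Two quadratic forms in place of orthogonal polynomials}
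The weighted masses of a polynomial on the two sides of the gap are quadratic forms, and $F_{n,\omega}$ is determined by their relative eigenvalues $\mu_0\le\dots\le\mu_{n-1}$. To locate $\mu_j$, it suffices to find a subspace of dimension $j+1$ where the ratio of the forms is small enough, and one of dimension $n-j$ where it is large enough. A single application of Cauchy's formula supplies both inequalities, and no orthogonality has to be checked. Since the eigenvalues are ordered, indices far from $n\tau$ need no separate analysis. In particular we never let the droplet vary with $j/n$.

For the Gaussian part, we observe that the correlation kernel is the orthogonal projection of an explicit local kernel. Pythagoras' theorem then gives $L^1$-estimates, valid up to the boundary. These crude estimates are enough, because the one error term in Ward's identity which they leave open can be absorbed by the left hand side.

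\subsection{Comments}
The functions $\Phi_j$ in Section \ref{forms} are the quasi-polynomials of \cite{AC}, modelled on those of \cite{HW}. Both papers correct them by a cut-off and H\"ormander's estimate, as we do. Ameur and Jahic \cite{AJ} use such functions to diagonalize a Hardy norm on $C_1\cup C_2$, and derive correlations near an outpost from the polynomial asymptotics of \cite{AC,HW}. We do not recover those pointwise results. Several radially symmetric outposts are treated by Noda \cite{N}. Cronvall and Wennman \cite{CW} prove edge universality with trial functions instead of orthogonal polynomials, which is close in spirit to what is done here.

That a determinantal counting statistic is a sum of independent Bernoulli variables is well known \cite{HKPV}. The eigenvalue problem in Section \ref{eigen} is a relative of the classical one for restriction operators on spaces of analytic functions; see Erokhin \cite{E} and Parfenov \cite{P}. The gluing in Section \ref{general} is akin to Erokhin's factorization of conformal maps of ring domains.

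The use of Ward's identity goes back to Johansson \cite{J}. The vector field and the computation of mean and variance in Sections \ref{gauss} and \ref{proofmain} are due to Ameur, Hedenmalm and Makarov \cite{AHM}, and the final interpolation is that of \cite{AC}. Combining a local upper bound for the density with its known total mass is an idea of Berman \cite{B}; Lemma \ref{density} is a quantitative version. Feeding a loop equation back into its own error term is also a familiar device. For general $\beta$, Gaussian limits under a zero flux condition were obtained by Lebl\'e and Serfaty \cite{LS}.

\subsection{Plan of this paper}
Section \ref{forms} expresses $F_{n,\omega}$ through the eigenvalues $\mu_j$, which are computed in Section \ref{eigen}. Theorems \ref{outpost} and \ref{gap} follow in Section \ref{count}. Section \ref{gauss} treats Ward's identity, and Section \ref{proofmain} proves Theorem \ref{main}. In Section \ref{general}, which is not needed for the above, we remove (L) and (C) for spectral gaps.

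\subsubsection*{Further notation}
Let $\calP_n$ be the space of polynomials of degree less than $n$, and put
$$\|g\|_W^2=\int_\C|g|^2e^{-W}\,dA,\qquad\delta_n=\frac{\log n}{\sqrt n}.$$
For $h\in C_b^\infty$, we write $\E_{n,h}$ for the expectation when $nQ$ in \eqref{gibbs} is replaced by $W=nQ-h$. All estimates are for large $n$. The positive constants $C,\kappa$ may change from line to line. They, and the constants in $\lesssim$ and $\bigO$, depend only on fixed data such as $Q,\omega,M$.

\section{Reduction to an eigenvalue problem}\label{forms}
Until the end of Section \ref{count}, $Q$ belongs to either of the two classes.

\subsection{Two standard estimates}

\begin{lem}\label{local}
Let $W=nQ-h$ with $|h|\le M\log n$. For $p\in\calP_n$,
$$|p|^2e^{-W}\lesssim n^{2M+2}e^{-nU}\|p\|_W^2\qquad\text{on }\C.$$
Hence the integral of $|p|^2e^{-W}$ outside a fixed neighbourhood of $S^*$ is $\bigO(e^{-\kappa n})\|p\|_W^2$.
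\end{lem}

\begin{proof}
The sub-mean value inequality on discs of radius $1/n$ gives $|p|^2e^{-n\check Q}\lesssim n^2\|p\|_{nQ}^2$ on $S$. This bound extends to $\C$, because $\log|p|^2-n\check Q$ is subharmonic off $S$ and tends to $-\infty$ at infinity. Inserting $h$ costs a factor $n^{2M}$. Finally, lower semicontinuity and the growth of $Q$ give $U\ge\kappa\log(2+|z|)$ outside a neighbourhood of $S^*$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\calP_n$ in $L^2(e^{-nQ}dA)$.

\begin{lem}\label{correct}
If $g$ is smooth on $\C$, $g=\bigO(|z|^{n-1})$ at infinity, and $\supp\dbar g\subset S$, then $\|g-\Pi g\|_{nQ}\lesssim\|\dbar g\|_{nQ}$.
\end{lem}

\begin{proof}
By H\"ormander's theorem \cite[Theorem 4.4.2]{H}, for a subharmonic function $\varphi$ on $\C$ the equation $\dbar u=\dbar g$ has a solution with
$$\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}\,dA\le\int|\dbar g|^2e^{-\varphi}\,dA,$$
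provided the right side is finite. Take $\varphi=(n-1)\check Q$. The right side is $\lesssim\|\dbar g\|^2_{nQ}$, since $\check Q=Q$ on $S$. The weight on the left is $\gtrsim e^{-nQ}$ by the growth of $Q$, and it has the order $|z|^{-2n-2}$ at infinity. So the entire function $g-u$ belongs to $\calP_n$, and $\|g-\Pi g\|_{nQ}\le\|u\|_{nQ}\lesssim\|\dbar g\|_{nQ}$.
\end{proof}

\subsection{Collars and quasi-polynomials}\label{collars}
Let $q_1$ be bounded and holomorphic in $\Ext C_1$ with $\re q_1=Q$ on $C_1$. By analyticity, $\phi$, $q_1$ and $h_1$ continue across $C_1$ to a domain which $\phi$ maps conformally onto $\{|w|>r\}\cup\{\infty\}$, for some $r<1$. There we define
\begin{equation}\label{quasi}
V=2\tau\log|\phi|+\re q_1,\qquad\Phi_j=\sqrt{\phi'}\,\phi^je^{(nq_1+h_1)/2}.
\end{equation}
The function $\Phi_j$ has no zeros and grows exactly like $z^j$ at infinity.

In $\Ext C_1$, $V/\tau$ is the obstacle function of $Q/\tau$. Thus $V$ and $\check Q$ both agree with $Q$ to first order on $C_1$. Being harmonic in $G$, they coincide there. It follows that $Q-V$ vanishes to first order on $C_1\cup C_2$, where its second normal derivative is $4\Delta Q$.

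Parametrize $C_k$ by $\phi(z_k(\alpha))=\rho^{1-k}e^{i\alpha}$, and put
$$z_k(\alpha,t)=z_k(\alpha)+\frac{t\,\nn_k(\alpha)}{\sqrt{2\Delta Q(z_k(\alpha))}},\qquad N_k=\{z_k(\alpha,t)\,;\,|t|<t_0\},$$
where $\nn_k$ is the unit normal pointing into $\Ext C_k$. Fix $t_0$ so small that these are smooth coordinates on two disjoint closed collars in the domain of $\Phi_j$, in which Taylor's formula gives
\begin{equation}\label{taylor}
|Q-V-t^2|\le C_0|t|^3\le t^2/2.
\end{equation}
We also require that $S$ contain the half $t<0$ of $N_1$ and, in the gap case, the half $t>0$ of $N_2$.

\subsection{A product formula}
The components of $S^*$ have the disjoint neighbourhoods
$$\Omega_1=N_1\cup\Int C_1,\qquad\Omega_2=\begin{cases}N_2&\text{for an outpost,}\\N_2\cup\Ext C_2&\text{for a gap.}\end{cases}$$
Consider the positive definite forms
$$A_k^h(p)=\int_{\Omega_k}|p|^2e^{-nQ+h}\,dA,\qquad(p\in\calP_n,\ k=1,2).$$
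Let $\mu_0^h\le\dots\le\mu_{n-1}^h$ be the eigenvalues of $A_2^h$ relative to $A_1^h$. The superscript is omitted when $h=0$.

\begin{lem}\label{product}
Uniformly for $|h|,|s|\le M\log n$,
$$\log\E_{n,h}e^{s\trace_n\omega}=\sum_{j=0}^{n-1}\ell_s(\mu_j^h)+\bigO(e^{-\kappa n}).$$
\end{lem}

\begin{proof}
By Andr\'eief's identity, the expectation is the quotient of the determinants of the forms $\|p\|^2_{W-s\omega}$ and $\|p\|_W^2$ on $\calP_n$. The functions $e^{\pm s\omega}$ are bounded by a power of $n$, and $e^{s\omega}=\1_{\Omega_1}+e^s\1_{\Omega_2}$ near $S^*$. So Lemma \ref{local} gives
$$\|p\|^2_{W-s\omega}=(1+\bigO(e^{-\kappa n}))\,(A_1^h(p)+e^sA_2^h(p))$$
uniformly in $p$, and likewise for $s=0$. The determinant is monotone on positive forms. Hence the quotient is $(1+\bigO(e^{-\kappa n}))^n\prod_j(1+e^s\mu_j^h)/(1+\mu_j^h)$.
\end{proof}

\section{Asymptotics for the eigenvalues}\label{eigen}
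Define
$$a_j=e^{-c}\rho^{-2(j-n\tau)-1}.$$
In this section $J>0$ is fixed, and $j$ lies in the window
\begin{equation}\label{window}
0\le j\le n-1,\qquad|j-n\tau|\le J\log n.
\end{equation}
We shall prove that $\mu_j$ is close to $a_j$.

\subsection{Comparison of the two collars}
We use two trial spaces, of dimensions $j+1$ and $n-j$:
$$E_1=\calP_{j+1},\qquad E_2=\operatorname{span}\{\Phi_j,\dots,\Phi_{n-1}\}.$$
Write an element of either space as $g=\Phi_j\cdot F\circ\phi$. If $g\in E_1$, then $F$ is holomorphic in $\{|w|>r\}\cup\{\infty\}$. If $g\in E_2$, then $F$ is a polynomial. Put
$$b_1=1,\qquad b_2=a_j,\qquad I_k(g)=\frac1{b_k}\int_{N_k}|g|^2e^{-nQ}\,dA.$$

\begin{lem}\label{compare}
Let $\{k,l\}=\{1,2\}$ and $g\in E_k$. Then
$$I_l(g)\le(1+C\delta_n)I_k(g),\qquad\int_{N_l\cap\{|t|\ge t_0/2\}}|g|^2e^{-nQ}\,dA\lesssim e^{-\kappa n}I_k(g).$$
\end{lem}

\begin{proof}
Let $w_i(\alpha,t)=\phi(z_i(\alpha,t))$ and $y_i(t)=\int_0^{2\pi}|F(w_i(\alpha,t))|^2\,d\alpha$. Cauchy's formula on the curve $w_k(\cdot,t)$ expresses $F$ at $\zeta=w_l(\alpha',t')$ as
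$$F(\zeta)=\frac1{2\pi i}\oint\frac{F(w)}{1-w/\zeta}\frac{dw}w\quad(k=1),\qquad F(\zeta)=\frac1{2\pi i}\oint\frac{F(w)}{1-\zeta/w}\frac{dw}w\quad(k=2).$$
Regard this as an integral operator on $L^2(0,2\pi)$. For $t=t'=0$ its kernel is $\frac1{2\pi}\sum_{m\ge0}\rho^me^{\pm im(\alpha-\alpha')}$, so its norm is $1$. Since the closed collars are disjoint, the kernel changes by $\bigO(|t|+|t'|)$, uniformly, as $t,t'$ vary. Therefore $y_l(t')\le e^{C|t|+C|t'|}y_k(t)$. With $y=\inf_te^{C|t|}y_k(t)$, this says that
\begin{equation}\label{means}
y_k(t)\ge ye^{-C|t|},\qquad y_l(t)\le ye^{C|t|},\qquad(|t|<t_0).
\end{equation}

Next, by \eqref{quasi},
$$|\Phi_j|^2e^{-nQ}=|\phi'|\,e^{\re h_1}|\phi|^{2(j-n\tau)}e^{-n(Q-V)}.$$
Along $C_i$ we have
$$|\phi|=\rho^{1-i},\qquad e^{\re h_1}=e^{-c(i-1)}\sqrt{\Delta Q},\qquad dA=\frac{|\phi|\,d\alpha\,dt}{\pi|\phi'|\sqrt{2\Delta Q}},$$
so all dependence on $\alpha$ cancels at $t=0$. Using \eqref{taylor} and \eqref{window}, we obtain on $N_i$
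\begin{equation}\label{weight}
|\Phi_j|^2e^{-nQ}\,dA=\frac{b_i}{\pi\sqrt2}\,e^{-nt^2+\eta}\,d\alpha\,dt,\qquad|\eta|\le\varepsilon(t):=C_0n|t|^3+C|t|\log n.
\end{equation}
Enlarge $C$ so that $\varepsilon$ also absorbs the factors $e^{\pm C|t|}$ from \eqref{means}. As $|e^{\pm\varepsilon}-1|\le\varepsilon e^\varepsilon$ and $\varepsilon(t)\le\frac34nt^2+1$, we have
$$\int_{-t_0}^{t_0}e^{-nt^2\pm\varepsilon(t)}\,dt=\sqrt{\pi/n}\,(1+\bigO(\delta_n)),$$
and the range $|t|\ge t_0/2$ contributes $\bigO(e^{-\kappa n})$. Thus \eqref{means} and \eqref{weight} give
$$I_k(g)\ge(1-C\delta_n)\frac y{\sqrt{2\pi n}},\qquad I_l(g)\le(1+C\delta_n)\frac y{\sqrt{2\pi n}},$$
and the last integral in the lemma is $\lesssim b_lye^{-\kappa n}$. This finishes the proof, since $a_j^{\pm1}$ are bounded by a power of $n$.
\end{proof}

\subsection{The min-max argument}

\begin{thm}\label{eig}
Uniformly in the window \eqref{window}, $\mu_j=a_j(1+\bigO(\delta_n))$.
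\end{thm}

\begin{proof}
Let $\{k,l\}=\{1,2\}$. Fix a smooth function $0\le\chi\le1$ such that
$$\chi=1\text{ on }N_k,\qquad\chi=0\text{ on }\Omega_l\setminus N_l,\qquad\supp\dbar\chi\subset S\cap N_l\cap\{|t|\ge t_0/2\}.$$
For an outpost and $l=2$ we take $\chi\equiv1$. In the other cases we cut off in the half of $N_l$ which lies in $S$.

For $g\in E_k$, Lemma \ref{correct} applies to $\chi g$ (extended by zero). By Lemma \ref{compare}, the polynomial $p=\Pi(\chi g)$ satisfies $\|p-\chi g\|_{nQ}^2\lesssim e^{-\kappa n}I_k(g)$. The triangle inequality and Lemma \ref{compare} then give
$$A_k(p)/b_k\ge(1-\delta_n)I_k(g),\qquad A_l(p)/b_l\le(1+C\delta_n)I_k(g).$$
The first inequality shows that the linear map $g\mapsto p$ is injective.

For $k=1$ we have found a subspace of $\calP_n$ of dimension $j+1$ on which $A_2\le(1+C\delta_n)a_jA_1$. For $k=2$ we have found one of dimension $n-j$ on which $A_2\ge(1-C\delta_n)a_jA_1$. By the min-max principle, the first gives $\mu_j\le(1+C\delta_n)a_j$ and the second gives $\mu_j\ge(1-C\delta_n)a_j$.
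\end{proof}

\section{Number of particles near the outer component}\label{count}
We now prove Theorems \ref{outpost} and \ref{gap}. The function $\ell_s$ in \eqref{heine} satisfies
\begin{equation}\label{ell}
|\mu\,\ell_s'(\mu)|\le1,\qquad|\ell_s(\mu)|\le\min\{|s|,e^{|s|}\mu\},\qquad\ell_s(\mu)=s+\ell_{-s}(1/\mu).
\end{equation}
Take $J=(M+1)/\log(1/\rho)$. Both $\mu_j$ and $a_j$ increase with $j$, so Theorem \ref{eig} at the ends of the window gives
\begin{equation}\label{tails}
\mu_j,a_j\lesssim n^{-2M-2}\ \text{ below the window},\qquad\mu_j,a_j\gtrsim n^{2M+2}\ \text{ above it}.
\end{equation}
Let $|s|\le M\log n$. By \eqref{ell}, the difference $\ell_s(\mu_j)-\ell_s(a_j)$ is $\bigO(\delta_n)$ in the window and $\bigO(n^{-2})$ outside it. Lemma \ref{product} therefore yields
$$F_{n,\omega}(s)=\sum_{j=0}^{n-1}\ell_s(a_j)-sn(1-\tau)+\bigO(\delta_n\log n).$$
With $m=\lfloor n\tau\rfloor$ we have $a_{m-1-i}=\theta_n^+q^i$ and $1/a_{m+i}=\theta_n^-q^i$. The last identity in \eqref{ell} gives
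$$F_{n,\omega}(s)=sx_n+\sum_{i=0}^{m-1}\ell_s(\theta_n^+q^i)+\sum_{i=0}^{n-m-1}\ell_{-s}(\theta_n^-q^i)+\bigO(\delta_n\log n).$$
For an outpost, $x_n=0$ and the second sum is empty. Each nonempty sum has $\gtrsim n$ terms, so it differs from the full series \eqref{heine} by $\bigO(e^{-\kappa n})$. Theorems \ref{outpost} and \ref{gap} follow. \qed

\smallskip
We record a rough bound for perturbed ensembles.

\begin{lem}\label{rough}
If $|h|\le M\log n$, then $|\E_{n,h}\fluct_n\omega|\lesssim\log n$.
\end{lem}

\begin{proof}
By min-max, $n^{-2M}\le\mu_j^h/\mu_j\le n^{2M}$. Let $s=\pm1$. By \eqref{ell} and \eqref{tails}, $\ell_s(\mu_j^h)$ is $\bigO(n^{-2})$ below the window, $s+\bigO(n^{-2})$ above it, and $\bigO(1)$ in it. Jensen's inequality and Lemma \ref{product} give $s\,\E_{n,h}\fluct_n\omega\le\log\E_{n,h}e^{s\fluct_n\omega}\lesssim\log n$.
\end{proof}

\section{Gaussian fluctuations}\label{gauss}
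We are now in the setting of Section \ref{smooth}. Fix a closed disc $D$ with $S$ in its interior, and put $\|f\|_{(k)}=\sup_\C|f|+\|f\|_{C^k(D)}$. Everything in this section is uniform for
$$W=nQ-h,\qquad h\in C_b^\infty,\qquad\|h\|_{(1)}\le M\log n.$$
Let $K(z,w)$ be the reproducing kernel of the subspace $e^{-W/2}\calP_n$ of $L^2(dA)$. The perturbed gas has the one-point function $R(z)=K(z,z)$ and the two-point function $R(z)R(w)-|K(z,w)|^2$. Define a signed measure of total mass zero by
$$d\nu=R\,dA-n\,d\sigma,\qquad\text{so that}\quad\nu(f)=\E_{n,h}\fluct_nf.$$

We use the following consequence of the Schauder estimates \cite[Chapter 6]{GT}. In a smoothly bounded domain, the bounded solution of the Dirichlet problem with smooth data is smooth up to the boundary, and its $C^3$-norm is controlled by the $C^4$-norm of the data. In particular $U$ is smooth up to $\d S$ from outside, and it vanishes to first order on $\d S$. Write $d=\dist(\cdot,S)$, and view the outward unit normal $\nn$ at the nearest boundary point as a complex number. Just outside $S$,
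\begin{equation}\label{edge}
U=2d^2\Delta Q+\bigO(d^3),\qquad\d U=2d\,\bar\nn\,\Delta Q+\bigO(d^2).
\end{equation}

\subsection{Decomposition of smooth functions}

\begin{lem}\label{decomp}
Every $f\in C_b^\infty$ can be written as $f=f_0+\re g+\lambda\omega$, with $f_0,g$ as in the definition of $\calG$ and $|\lambda|+\|f_0\|_{(3)}+\|g\|_{(3)}\lesssim\|f\|_{(4)}$.
\end{lem}

\begin{proof}
In $G$ we have $\omega^S=\varpi$, whose conjugate has a nonzero period. Choose $\lambda$ so that the conjugate of $(f-\lambda\omega)^S$ has no period in $G$. Then $(f-\lambda\omega)^S=\re g$ off $S$, where $g$ is holomorphic in $\hat\C\setminus S$ and real at a fixed point of each component. Extend $g$ into $S$ by an operator which preserves smoothness and is bounded in $C^3$ \cite{Se}, and put $f_0=f-\lambda\omega-\re g$. The bounds follow from the Schauder estimates.
\end{proof}

\subsection{Estimates in $L^1$}
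Put $m_n=n^2\delta_n^3=\sqrt n\log^3n$. For $z$ near $S$, let $\gamma_z(w)$ be the probability density, with respect to $dA$, proportional to $e^{-n\Delta Q(z)|w-z|^2}\1_{\{|w-z|<\delta_n\}}$.

\begin{lem}\label{density}
We have $|\nu|(\C)\lesssim m_n$, and the positive part $\nu^+$ satisfies $\nu^+(B)\lesssim m_n\epsilon$ for every disc $B$ of radius $\epsilon\in[\delta_n,1]$. Moreover,
\begin{equation}\label{kernel}
\iint\bigl||K(z,w)|^2-n\Delta Q(z)\1_S(z)\gamma_z(w)\bigr|\,dA(w)\,dA(z)\lesssim\sqrt{nm_n}.
\end{equation}
\end{lem}

\begin{proof}
Fix $z$ with $d(z)\le\delta_n$ and put $H(w)=W(z)+2n\,\d Q(z)(w-z)+n\,\d^2Q(z)(w-z)^2$. For $|w-z|<\delta_n$, Taylor's formula gives
$$W(w)-\re H(w)=n\Delta Q(z)|w-z|^2+\bigO(m_n/n).$$
So the function $k_z=e^{(W-\bar H)/2}\gamma_z$, taken to be zero where $\gamma_z$ vanishes, satisfies
\begin{equation}\label{model}
|k_z|^2=(n\Delta Q(z)+\bigO(m_n))\,\gamma_z.
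\end{equation}
If $u\in e^{-W/2}\calP_n$, then $ue^{(W-H)/2}$ is holomorphic, and the mean value property gives $u(z)=\int u\bar k_z\,dA$. Thus $K_z=K(\cdot,z)$ is the orthogonal projection of $k_z$ onto $e^{-W/2}\calP_n$. By Pythagoras' theorem in $L^2(dA)$,
\begin{equation}\label{pyth}
0\le\|k_z-K_z\|^2=\|k_z\|^2-\|K_z\|^2=n\Delta Q(z)-R(z)+\bigO(m_n).
\end{equation}

It follows that $\nu^+$ has density $\bigO(m_n)$ on $S$ and $\bigO(n)$ on the strip $\{0<d\le\delta_n\}$. Its mass on $\{d>\delta_n\}$ is $\bigO(1/n)$, by \eqref{edge} and Lemma \ref{local} applied to an orthonormal basis. Hence $\nu^+(B)\lesssim m_n\epsilon^2+n\delta_n\epsilon+1/n\lesssim m_n\epsilon$, and $|\nu|(\C)=2\nu^+(\C)\lesssim m_n$.

Integrating \eqref{pyth} over $S$, we now get $\int_S\|k_z-K_z\|^2\,dA(z)\lesssim m_n$. Since $\|K_z\|\le\|k_z\|\lesssim\sqrt n$, the Cauchy--Schwarz inequality gives
$$\int_S\int_\C\bigl||K_z|^2-|k_z|^2\bigr|\,dA\,dA(z)\lesssim\sqrt n\int_S\|k_z-K_z\|\,dA(z)\lesssim\sqrt{nm_n}.$$
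Together with \eqref{model} and $\int_{\C\setminus S}\|K_z\|^2\,dA(z)=\nu(\C\setminus S)\lesssim m_n$, this proves \eqref{kernel}.
\end{proof}

\subsection{Asymptotics for $\nu(f)$}

\begin{thm}\label{ward}
Let $f=f_0+\re g\in\calG$ and $\xi=f_0+g$, and put $v=\dbar\xi/\Delta Q$ on $S$. Then
$$\nu(f)=\re\sigma\bigl(\tfrac12\d v+v\,\d h\bigr)+\bigO(n^{-1/12}\log^6n).$$
\end{thm}

\begin{proof}
We may assume that $\|f_0\|_{(3)}+\|g\|_{(3)}\le1$. The constants below are then independent of $f$.

\smallskip
\emph{The vector field.} Fix a smooth cut-off $\chi$, equal to $1$ near $S$ and supported so close to $S$ that $Q$ is smooth there and $\d U/d$ is smooth and zero-free on the outer collar; see \eqref{edge}. Extend $v$ by $v=\chi f_0/\d U$ off $S$. As $f_0=0$ and $\dbar g=0$ on $\d S$, the boundary values of $v$ from both sides equal $\nn\,\d_\nn f_0/(2\Delta Q)$. Writing $f_0/\d U=(f_0/d)/(\d U/d)$, we see that $v$ is a compactly supported Lipschitz function. Its Lipschitz norm and its $C^2(S)$-norm are $\bigO(1)$.

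The Lipschitz function $\xi^S=f_0\1_S+g$ is holomorphic in $\hat\C\setminus S$, and $\dbar\xi^S=v\Delta Q\,\1_S$. By Liouville's theorem, $\xi^S-g(\infty)$ is the Cauchy transform of $v\,d\sigma$. Hence
\begin{equation}\label{T}
T(z):=v(z)\d U(z)+\int\frac{v(w)}{z-w}\,d\sigma(w)=\chi f_0+g-g(\infty).
\end{equation}
By Lemma \ref{local} and $\nu(1)=0$, we have $\re\nu(T)=\nu(f)+\bigO(e^{-\kappa n})$.

\smallskip
\emph{Ward's identity.} Put $\Lambda(z,w)=(v(z)-v(w))/(z-w)$, a bounded function. Multiply the joint density of the perturbed gas by $v(z_i)$, apply $\d/\d z_i$, integrate, and sum over $i$. The result is
$$\int(\d v+v\,\d h-nv\,\d Q)R\,dA+\frac12\iint\Lambda\cdot\bigl(R(z)R(w)-|K(z,w)|^2\bigr)\,dA\,dA=0.$$
Substitute $R\,dA=n\,d\sigma+d\nu$. The terms of order $n^2$ cancel, since $\frac12\iint\Lambda\,d\sigma\,d\sigma=\sigma(v\,\d\check Q)=\sigma(v\,\d Q)$. Also $\int\Lambda(\cdot,w)\,d\sigma(w)=v\,\d Q-T$ by \eqref{T}. What remains is
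\begin{equation}\label{exact}
n\nu(T)=\int(\d v+v\,\d h)R\,dA-\frac12\iint\Lambda|K|^2\,dA\,dA+\frac12\iint\Lambda\,d\nu\,d\nu.
\end{equation}
By Lemma \ref{density}, the first term on the right is $n\sigma(\d v+v\,\d h)+\bigO(m_n\log n)$. If $z\in S$ and $|w-z|<\delta_n<\dist(z,\d S)$, then
$$\Lambda(z,w)=\d v(z)+\dbar v(z)\frac{\bar w-\bar z}{w-z}+\bigO(\delta_n),$$
and the middle term integrates to zero against $\gamma_z$. The remaining $z\in S$ fill an area $\bigO(\delta_n)$. So by \eqref{kernel}, the second term in \eqref{exact} is $-\frac n2\sigma(\d v)+\bigO(\sqrt{nm_n})$. Thus
\begin{equation}\label{almost}
\bigl|\nu(f)-\re\sigma(\tfrac12\d v+v\,\d h)\bigr|\lesssim\sqrt{\frac{m_n}n}+\frac1n\Bigl|\iint\Lambda\,d\nu\,d\nu\Bigr|.
\end{equation}

\smallskip
\emph{The quadratic term.} We estimate it in terms of
$$Y=\sup\{|\nu(u)|\,;\,u\in C_b^\infty,\ \|u\|_{(4)}\le1\}\le2n.$$
Let $\epsilon=n^{-1/12}$ and $\psi_z(w)=\psi(|z-w|/\epsilon)$, where $\psi$ is a fixed smooth function with $\1_{[-1,1]}\le\psi\le\1_{[-2,2]}$. Uniformly for $z\in\C$,
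$$\|\psi_z\|_{(4)}\lesssim\epsilon^{-4},\qquad\Bigl\|\frac{1-\psi_z}{z-\cdot}\Bigr\|_{(4)}\lesssim\epsilon^{-5}.$$
Near the diagonal we use $|\nu|=2\nu^+-\nu$ and Lemma \ref{density}:
$$\Bigl|\iint\Lambda\,\psi_z(w)\,d\nu\,d\nu\Bigr|\lesssim m_n\sup_z\bigl(2\nu^+(\psi_z)-\nu(\psi_z)\bigr)\lesssim m_n(m_n\epsilon+\epsilon^{-4}Y).$$
Away from it, symmetry in $z,w$ gives
$$\Bigl|\iint\Lambda\,(1-\psi_z(w))\,d\nu\,d\nu\Bigr|=2\Bigl|\int v(z)\,\nu\Bigl(\frac{1-\psi_z}{z-\cdot}\Bigr)\,d\nu(z)\Bigr|\lesssim m_n\epsilon^{-5}Y.$$
With these bounds, \eqref{almost} becomes
\begin{equation}\label{self}
\bigl|\nu(f)-\re\sigma(\tfrac12\d v+v\,\d h)\bigr|\lesssim n^{-1/12}(\log^3n)(\log^3n+Y).
\end{equation}

\smallskip
\emph{Absorption.} Decompose an arbitrary $u$ with $\|u\|_{(4)}\le1$ by Lemma \ref{decomp}. Apply \eqref{self} to the part in $\calG$, noting that the $\sigma$-integral is $\bigO(\log n)$, and apply Lemma \ref{rough} to the multiple of $\omega$. Taking the supremum over $u$, we find
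$$Y\lesssim\log n+n^{-1/12}(\log^3n)\,Y.$$
As $Y$ is finite, this forces $Y\lesssim\log n$, and the theorem follows from \eqref{self}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
Let $\xi$ and $v$ be associated with $f_1=f_0+\re g$ as in Theorem \ref{ward}. Recall that $\xi^S=f_1^S+i\im g$ and $\dbar\xi^S=\1_S\dbar\xi$. Integration by parts gives
$$\sigma(\d v)=\int_S\Delta\xi\,dA-\int_\C\dbar\xi^S\,\d L\,dA=\int_S\Delta\xi\,dA+\int_\C\xi^S\Delta L\,dA,$$
so $\frac12\re\sigma(\d v)=e_{f_1}$. Next,
$$\re\sigma(v\,\d f_1)=\re\int_\C\dbar\xi^S\,\d f_1^S\,dA=\frac14\int_\C|\nabla f_1^S|^2\,dA-\frac1{4\pi}\int_\C df_1^S\wedge d(\im g)=v_{f_1}.$$
The last integral vanishes by Stokes' theorem, because $g'=\bigO(|z|^{-2})$ at infinity.

Now take $h=sf_1+t\lambda\omega$ with $|s|\le|t|\le M\log n$. Then $\d h=s\,\d f_1$ on $S$. Theorem \ref{ward}, used with a larger $M$, gives
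$$\frac{\d}{\d s}\log\E_ne^{\fluct_n(sf_1+t\lambda\omega)}=\E_{n,h}\fluct_nf_1=e_{f_1}+sv_{f_1}+\bigO(n^{-1/12}\log^6n).$$
Integrating from $s=0$ to $s=t$, we obtain
$$F_{n,f}(t)=F_{n,\omega}(\lambda t)+te_{f_1}+\frac{t^2}2v_{f_1}+\bigO(n^{-1/12}\log^7n).$$
Theorem \ref{gap}, again with a larger $M$, evaluates the first term. \qed

\section{Spectral gaps without compatibility conditions}\label{general}
Above, conditions (L) and (C) served only to make the trial spaces explicit. For a spectral gap it is enough to know their dimensions.

\begin{thm}
In the definition of a spectral gap potential, omit \emph{(L)}, \emph{(C)} and the requirement that the inner component be the droplet of $Q/\tau$. Define $\rho$ so that $G$ is conformally equivalent to $\{1<|w|<1/\rho\}$, and define $c$ by \eqref{diric}. Then Theorems \ref{gap} and \ref{main} remain true.
\end{thm}

\begin{proof}
Let $\phi$ now map $G$ onto this annulus, with $C_1$ going to the unit circle. By Gauss' theorem, $\check Q=2\tau\log|\phi|+\re q_1$ in $G$ for some holomorphic $q_1$. The functions $\phi,q_1,h_1$ continue to a ring $G'\supset\overline G$ which $\phi$ maps conformally onto $\{r<|w|<r'\}$. Both $C_1$ and its image have turning number one, so $\phi'$ has winding number zero and admits a square root. Thus \eqref{quasi} defines $V$ and $\Phi_j$ on $G'$, and $\Phi_j$ is zero-free with winding number $j$. Choose the collars inside $G'$.

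Write $g=\Phi_j\cdot F\circ\phi$ on $G'$, and redefine the trial spaces as follows.
\begin{itemize}
\item $E_1$ consists of the holomorphic functions $g$ on $G'\cup\Int C_1$ for which $F$ extends holomorphically to $\{|w|>r\}\cup\{\infty\}$.
\item $E_2$ consists of the functions $g$ on $G'\cup\Ext C_2$, holomorphic except for a pole of order at most $n-1$ at infinity, for which $F$ extends holomorphically to $\{|w|<r'\}$.
\end{itemize}
The proofs of Lemma \ref{compare} and Theorem \ref{eig}, and hence all later arguments, apply unchanged once we know that $\dim E_1=j+1$ and $\dim E_2=n-j$.

In each case, glue the domain of $g$ to the domain of $F$ by $\phi$. By uniformization the result is a Riemann sphere, covered by an inner and an outer Jordan domain $D_0,D_\infty$ which overlap in $G'$. Choose a coordinate $\zeta$ on it with $0\notin D_\infty$ and $\infty\notin D_0$. A zero-free holomorphic function $\Psi$ on $G'$ with winding number $m\ge0$ can be written as $\zeta^me^{\psi_0-\psi_\infty}$, with $\psi_0,\psi_\infty$ holomorphic in $D_0,D_\infty$; to see this, split $\log(\Psi/\zeta^m)$ by Cauchy's formula. Holomorphic functions $u_0,u_\infty$ on $D_0,D_\infty$ satisfy $u_0=\Psi u_\infty$ on $G'$ exactly when $u_0e^{-\psi_0}=\zeta^mu_\infty e^{-\psi_\infty}$ is a polynomial in $\zeta$ of degree at most $m$. Such pairs therefore form a space of dimension $m+1$.

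For $E_1$, take $(u_0,u_\infty)=(g,F)$ and $\Psi=\Phi_j$, so that $m=j$. For $E_2$, fix $z_0\in\Int C_1\setminus G'$, and take $(u_0,u_\infty)=(F,g/(z-z_0)^{n-1})$ and $\Psi=(z-z_0)^{n-1}/\Phi_j$, so that $m=n-1-j$.
\end{proof}

\end{document}
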